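\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bs}{\boldsymbol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp exponents for nonlocal nonlinear diffusion]{Sharp H\"older exponents for\\ nonlocal nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal spatial H\"older exponent, in the time-integrated sense, for sign-changing solutions of the fractional porous medium equation $\partial_tv+(-\Delta)^s(|v|^{m-1}v)=0$. For all $m>1$, $s\in(0,1)$ and all dimensions it is $\min\{1/m,\,2s/(m-1)\}$. For measurable kernels we show that $|v|^{m-1}v$ has a pointwise H\"older exponent independent of $m$, which is false for the classical equation. Both estimates allow tails that are only integrable in time.
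\end{abstract}
\maketitle

\section{Introduction and Main Results}
Fix an open set $E\subset\R^N$ and numbers $T>0$, $q>0$, $s\in(0,1)$. This paper deals with locally bounded weak solutions, of either sign, of
\begin{equation}\label{eq}
\partial_t\bs u^q+\mathscr Lu=0\qquad\text{in }E_T=E\times(0,T).
\end{equation}
Here $\bs a^q=|a|^{q}\sign a$ and
\[
\mathscr Lu(x,t)=\mathrm{P.V.}\int_{\R^N}\bigl(u(x,t)-u(y,t)\bigr)K(x,y,t)\dd y,
\]
with a measurable kernel obeying
\begin{equation}\label{kernel}
C_o|x-y|^{-N-2s}\le K(x,y,t)=K(y,x,t)\le C_1|x-y|^{-N-2s}.
\end{equation}
We write $v=\bs u^q$ for the density and $m=1/q$. The word \emph{data} stands for $\{N,s,C_o,C_1\}$. It does not include $q$.

Solutions are continuous by \cite{Li}, with a modulus containing an unspecified exponent that depends on $q$. We ask what the exponent really is. The first theorem gives the exact answer for the fractional Laplacian when differences are integrated in time. Set
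\begin{equation}\label{gamma}
\gamma=\begin{cases}
1&\text{if }q+2s>1,\\
\text{any number in }(0,1)&\text{if }q+2s=1,\\
2s/(1-q)&\text{if }q+2s<1.
\end{cases}
\end{equation}

\begin{theorem}[Optimal integrated modulus]\label{A}
Let $q>0$ and let $u$ be a locally bounded weak solution of \eqref{eq} with $\mathscr L=(-\Delta)^s$. Suppose that $Q=(x_o,t_o)+Q_R(\theta)\Subset E_T$, where $\theta=M^{q-1}$ and
\[
M\ge\esssup_Q|u|+\Tail(u;Q)^{1/q}.
\]
Then, with $I=(t_o-\frac12\theta R^{2s},t_o)$ and $C=C(N,s,q,\gamma)$,
\begin{equation}\label{A1}
\frac1{|I|}\int_I|u(x,t)-u(y,t)|\dd t\le CM\Bigl(\frac{|x-y|}R\Bigr)^{\gamma}
\qquad\text{for all }x,y\in B_{R/2}(x_o).
\end{equation}
In particular, if $m>1$ and $q+2s\ne1$, then for the same $x,y$
\begin{equation}\label{A2}
\Bigl(\frac1{|I|}\int_I|v(x,t)-v(y,t)|^m\dd t\Bigr)^{\frac1m}\le CM^q\Bigl(\frac{|x-y|}R\Bigr)^{\alpha},
\quad \alpha=\min\Bigl\{\frac1m,\frac{2s}{m-1}\Bigr\}.
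\end{equation}
If $q+2s=1$, then \eqref{A2} holds with every smaller exponent. For no $m>1$, $s$ and $N$ does it hold with a larger one.
\end{theorem}

The second theorem is pointwise and allows measurable kernels.

\begin{theorem}[An exponent independent of $q$]\label{B}
There are $\beta\in(0,s)$ and $C>1$, depending only on the data, with the following property. Let $0<q\le1$ and let $u$ be a locally bounded weak solution of \eqref{eq}--\eqref{kernel}. Suppose that $|u|\le M$ in $(x_o,t_o)+Q_R(\theta)\Subset E_T$, where $\theta=qM^{q-1}$. Then for $0<r<R$
\begin{align}
\essosc_{(x_o,t_o)+Q_r(\theta)}v&\le CM^q\Bigl(\frac rR\Bigr)^{\beta q}+\frac Cq\,\mathsf T(r),\label{B1}\\
\essosc_{(x_o,t_o)+Q_r(\theta)}u&\le C\Bigl(\frac4q\Bigr)^{\frac1q}M\Bigl(\frac rR\Bigr)^{\beta}+\frac Cq\,M^{1-q}\,\mathsf T(r),\label{B2}
\end{align}
where
\[
\mathsf T(r)=\int_{t_o-\theta(rR)^s}^{t_o}\int_{\R^N\setminus B_R(x_o)}\frac{|u(y,t)|}{|y-x_o|^{N+2s}}\dd y\dd t .
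\]
\end{theorem}

\begin{remark}\label{order}
If the tail is bounded in time, then $\mathsf T(r)=O(r^s)$. Together with the stationary example of Section~\ref{sharp}, Theorem~\ref{B} places the best pointwise H\"older exponent of the density in $[\beta/m,\,1/m]$ for every $m\ge1$. This fixes its order in $m$. We do not determine its exact value, and we do not claim that \eqref{A2} holds with a supremum in time.
\end{remark}

\begin{remark}\label{local}
The proof of Theorem~\ref{A} also covers $s=1$; see the end of Section~\ref{localization}. Thus bounded sign-changing solutions of the classical porous medium equation satisfy \eqref{A2} with $\alpha=1/m$, in every dimension.
\end{remark}

\subsection{Novelty and Significance}
Continuity for equations like \eqref{eq} goes back to Athanasopoulos and Caffarelli \cite{AC}. H\"older estimates for globally bounded solutions were obtained in \cite{DPQRV,DPQR}. Kim, Lee and Prasad \cite{KLP} treated local solutions with measurable kernels. Z.~Li \cite{Li} reached tails that are only integrable in time, following Liao's work \cite{Liao} on the fractional $p$-Laplacian. In all these results the exponent is a small number that may depend on $q$. Higher regularity is known away from the zero level \cite{VDPQR}. Optimal Sobolev estimates, which integrate in both space and time, are due to Gess and Sauer \cite{GS}.

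The classical equation shows that the size of the exponent is a delicate matter. For $N\ge2$, the focusing solution of Aronson and Graveleau \cite{AG} has the profile $v=c|x|^{\epsilon/(m-1)}$ at the moment its hole closes. The number $\epsilon\in(0,1)$ comes from a nonlinear eigenvalue problem, and $\epsilon\to0$ as $m\to\infty$ \cite{AGV}. So the classical pointwise exponent of the density is $o(1/m)$, and that of $u$ tends to zero.

Our theorems limit this loss in two ways. By Theorem~\ref{A}, no anomalous exponent survives integration in time, even though the estimate is uniform in the space variables. Only two explicit obstructions remain: stationary solutions with a simple zero, and small oscillations that the degenerate diffusion is too slow to remove. No sign condition or restriction on $m$, $s$ or $N$ is needed. By Theorem~\ref{B}, the collapse of the pointwise exponent for large $m$ does not occur for nonlocal diffusion, however rough the kernel. To our knowledge both statements are new.

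\subsection{Method of proof}
To compare $u(x,t)$ with $u(y,t)$, we reflect across the hyperplane that bisects $x$ and $y$. The difference of the two solutions is odd and solves a linear equation with an unknown nonnegative coefficient. The odd Green function is a barrier for the dual problem, whatever that coefficient is. This bounds the time integral of $|u(x,t)-u(y,t)|$ by a weighted integral of the differences of $v$. The resulting inequality is sublinear, and its fixed point is the exponent \eqref{gamma}. The reflection is modelled on mirror coupling \cite{LR} and on maximum principles for antisymmetric functions \cite{JW}. The regularization by resolvents follows Brezis and Crandall \cite{BC}.

Theorem~\ref{B} rests on the fact that a region where $u$ is large feeds an entire ball at once, including the parts where diffusion has almost stopped. Hence the oscillation of the density drops by a fraction comparable to $q$ at each scale. We truncate the density, not $u$, at a level that moves with this source. Near zero, De Giorgi's iteration then costs a factor $C^m$, and the smallness of the diffusivity $|v|^{m-1}$ pays for it. The favourable nonlocal term was used in \cite{CCV}. Moving levels absorb the tail in \cite{Liao,Li}, and barriers driven by the nonlocal source appear in \cite{Sil,Prasad}.

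\subsection{Definitions and notation}
Balls are denoted by $B_\rho(x_o)$, and
\[
(x_o,t_o)+Q_\rho(\theta)=B_\rho(x_o)\times(t_o-\theta\rho^{2s},t_o).
\]
We put
\begin{gather*}
\Tail\bigl(f;B_R(x_o)\times I\bigr)=\int_I\int_{\R^N\setminus B_R(x_o)}\frac{|f(y,t)|}{|y-x_o|^{N+2s}}\dd y\dd t,\\
\cE_t(f,\phi)=\frac12\iint_{\R^N\times\R^N}(f_x-f_y)(\phi_x-\phi_y)K(x,y,t)\dd x\dd y,
\end{gather*}
where $f_x$ abbreviates $f(x)$ or $f(x,t)$.

\begin{definition}
A \emph{weak solution} of \eqref{eq} is a measurable function $u$ on $\R^N\times(0,T)$ with
\[
u\in C_{\rm loc}\bigl(0,T;L^{q+1}_{\rm loc}(E)\bigr)\cap L^2_{\rm loc}\bigl(0,T;W^{s,2}_{\rm loc}(E)\bigr)
\]
such that, whenever $0<t_1<t_2<T$, the function $(1+|x|)^{-N-2s}u$ is integrable over $\R^N\times(t_1,t_2)$ and
\begin{equation}\label{weak}
\int\bigl(v(t_2)-v(t_1)\bigr)\phi\dd x+\int_{t_1}^{t_2}\cE_t(u,\phi)\dd t=0
\end{equation}
for all bounded $\phi\in W^{s,2}(\R^N)$ with compact support in $E$.
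\end{definition}

The solutions of \cite{Li} satisfy this definition. In Theorem~\ref{A} we use the continuous representative given by \cite[Theorem~1.1]{Li}. The proof of that theorem applies in the present class as well, since \eqref{weak} extends to time-dependent test functions by approximation.

\subsection{Structure of the Paper}
After the preliminaries of Section~\ref{prelim}, we derive energy estimates in Section~\ref{energy}. Section~\ref{DG} contains the De Giorgi lemma and Section~\ref{dual} the duality estimate. The two theorems are proved in Sections~\ref{proofA} and~\ref{proofB}.

\section{Preliminaries}\label{prelim}
\subsection{Algebraic inequalities, embedding and geometric convergence}
For $0<q\le1$ and $a\ne b$,
\begin{equation}\label{alg}
q\max\{|a|,|b|\}^{q-1}|a-b|\le|\bs a^q-\bs b^q|\le2|a-b|^q .
\end{equation}
Set $\vartheta=s/N$. For balls $B$ with radius in $[\frac12,1]$, the fractional Sobolev embedding gives
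\begin{equation}\label{sob}
\Bigl(\int_B|f|^{\frac2{1-\vartheta}}\dd x\Bigr)^{1-\vartheta}\le C(N,s)\bigl([f]^2_{W^{s,2}(B)}+\|f\|^2_{L^2(B)}\bigr).
\end{equation}
We also use the standard fact that, for $Z_n\ge0$, $A>0$ and $b>1$,
\begin{equation}\label{fast}
Z_{n+1}\le Ab^nZ_n^{1+\vartheta},\quad Z_0\le A^{-1/\vartheta}b^{-1/\vartheta^2}
\quad\Longrightarrow\quad Z_n\to0 .
\end{equation}

\subsection{Odd functions}\label{odd}
Let $H=\{x_1>0\}$ and $x^*=(-x_1,x_2,\dots,x_N)$. A function is \emph{odd} if $f(x^*)=-f(x)$. Let $\mathcal P$ be the cone of bounded odd functions that are nonnegative on $H$.

Write $L=(-\Delta)^s$ and
\[
\cR_\varepsilon=(1+\varepsilon L)^{-1},\qquad L_\varepsilon=L\cR_\varepsilon=\varepsilon^{-1}(1-\cR_\varepsilon).
\]
The kernel of $\cR_\varepsilon$ is a mixture of Gaussians, hence a radially nonincreasing probability density. Since $|x-y|\le|x-y^*|$ for $x,y\in H$, the operator $\cR_\varepsilon$ maps $\mathcal P$ into itself. It tends to the identity strongly on $L^1$ and $L^2$. The operator $L_\varepsilon$ is bounded, self-adjoint and nonnegative on $L^2$.

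Let $f\in\mathcal P\cap C_c^\infty(\R^N)$. Since $\hat f(0)=0$ and $N+1>2s$, the function $|\xi|^{-2s}\hat f(\xi)$ is integrable. Its inverse Fourier transform $\psi$ is bounded and odd, and $L_\varepsilon\psi=\cR_\varepsilon f$. The formula for the Riesz kernel, which is logarithmic when $N=2s$, gives for $x\in H$
\begin{equation}\label{green}
\psi(x)=\int_HG(x,y)f(y)\dd y,\qquad G(x,y)=c(N,s)\int_{|x-y|}^{|x-y^*|}r^{2s-N-1}\dd r\ge0 .
\end{equation}
In particular $\psi\in\mathcal P$.

\begin{lemma}\label{Glem}
Let $y\in H\cap B_1$, $\delta\in[0,1]$ and $\nu\ge0$ with $2s+\nu\neq1$. Then
\[
G(x,y)\le Cy_1|x-y|^{2s-N-1},\qquad
\int_{H\cap B_2}(x_1+\delta)^\nu G(x,y)\dd x\le C(y_1+\delta)^{\min\{1,\,2s+\nu\}},
\]
where $C=C(N,s,\nu)$.
\end{lemma}
\begin{proof}
The first bound follows from $|x-y^*|\le|x-y|+2y_1$. For the second, put $e=y_1+\delta$. The set of $x$ with $|x-y|<r<|x-y^*|$ has measure at most $Cr^{N-1}\min\{r,e\}$, and $x_1+\delta\le r+e$ on it. By Fubini's theorem the integral is at most
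\[
C\int_0^3r^{2s-2}\min\{r,e\}(r+e)^\nu\dd r\le Ce^{2s+\nu}+Ce\int_e^3r^{2s+\nu-2}\dd r.\qedhere
\]
\end{proof}

\section{The energy estimate}\label{energy}
After a dilation of time, \eqref{eq} reads
\begin{equation}\label{eqU}
\partial_tv+\mathscr LU=0,\qquad U=\varphi(v):=c\,\bs v^m,
\end{equation}
with any chosen $c>0$. In this section solutions are locally bounded, $0<t_1<t_2<T$, and $\zeta\in C_c^1(E)$ takes values in $[0,1]$.

\begin{lemma}\label{chain}
Let $\Theta$ be Lipschitz and nonincreasing, and let $\Phi'=-\Theta\circ\varphi$. Then
\[
\int\Phi(v)\zeta^2\dd x\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\cE_t\bigl(U,\Theta(U)\zeta^2\bigr)\dd t .
\]
\end{lemma}
\begin{proof}
Put $\phi(t)=\Theta(U(t))\zeta^2$. Since $\Phi$ is convex, the weak formulation gives, for a.e.\ $t$ and small $h>0$,
\begin{align*}
\int\bigl[\Phi(v(t))-\Phi(v(t-h))\bigr]\zeta^2\dd x
&\le-\int\bigl(v(t)-v(t-h)\bigr)\phi(t)\dd x\\
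&=\int_{t-h}^t\cE_{t'}\bigl(U(t'),\phi(t)\bigr)\dd t'.
\end{align*}
Integrate over $t\in(t_1,t_2)$, divide by $h$ and let $h\downarrow0$. The left side converges because $v$ is continuous in time with values in $L^1_{\rm loc}$. The time averages of $\phi$ converge in $L^2(W^{s,2})$, and also boundedly a.e.\ along a subsequence. This handles the local part and the tail part of the right side, respectively.
\end{proof}

Take $c=1$, $\Theta(U)=-U$, and $\zeta=1$ on $B_{7/8}$ with support in $B_{15/16}$. The identity
\[
(u_x-u_y)(u_x\zeta_x^2-u_y\zeta_y^2)=(u_x\zeta_x-u_y\zeta_y)^2-u_xu_y(\zeta_x-\zeta_y)^2
\]
then shows that a solution of \eqref{eq} with $|u|\le1$ in $Q_1(1)$ and $\Tail(u;Q_1(1))\le1$ satisfies
\begin{equation}\label{cacc}
\int_{-1}^0[u(t)]^2_{W^{s,2}(B_{7/8})}\dd t\le C .
\end{equation}

Truncations of the density are not Lipschitz functions of $U$, so they need an approximation.

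\begin{proposition}\label{en}
Let $k\in W^{1,1}(t_1,t_2)$ and $w=(k(t)-v)_+$. Then
\[
\frac12\int w^2\zeta^2\dd x\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Bigl[k'(t)\int w\zeta^2\dd x+\cE_t(U,w\zeta^2)\Bigr]\dd t .
\]
The integrand defining the last term is bounded above by an integrable function.
\end{proposition}
\begin{proof}
For any function $\omega$ we have
\begin{equation}\label{split}
\omega_x\zeta_x^2-\omega_y\zeta_y^2=(\omega_x-\omega_y)\frac{\zeta_x^2+\zeta_y^2}2+\frac{\omega_x+\omega_y}2(\zeta_x^2-\zeta_y^2).
\end{equation}
Let $D\Subset E$ be a neighbourhood of the support of $\zeta$. Suppose that, at each time, $\omega$ is a nonincreasing function of $U$, and that $|\omega|\le A$ on $D$. Multiply \eqref{split} by $(U_x-U_y)K$. On $D\times D$ the first term is nonpositive, and the second is dominated by $2A|U_x-U_y||\zeta_x-\zeta_y|K$, which is integrable. Outside $D\times D$ the integrand is dominated by means of the tail. By Fatou's lemma, $\int\cE_t(U,\omega\zeta^2)\dd t$ is therefore upper semicontinuous under bounded pointwise convergence of such functions $\omega$.

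For constant $k$, apply Lemma~\ref{chain} to Lipschitz nonincreasing approximations of $U\mapsto(k-\varphi^{-1}(U))_+$ and pass to the limit. For general $k$, take a partition $\{\tau_i\}$ of $[t_1,t_2]$ and use the constant level $k(\tau_i)$ on $(\tau_i,\tau_{i+1})$. Summing over $i$, the changes of level contribute
\[
\sum_i\int_{\tau_i}^{\tau_{i+1}}k'(t)\int\bigl(k(t)-v(\tau_{i+1})\bigr)_+\zeta^2\dd x\dd t .
\]
As the mesh tends to zero, this converges to $\iint k'w\zeta^2$. The semicontinuity above completes the proof.
\end{proof}

\section{A De Giorgi lemma across zero}\label{DG}
In this section $0<q\le1$, and $v$ solves \eqref{eqU} with $c=q$ near the closure of $B_1\times(-\tau,0)$. Thus $U=qu$ and $\varphi'(v)=|v|^{m-1}$. All constants depend only on the data.

\begin{lemma}\label{dg}
There are $\tau,c_o,\eta_o\in(0,1)$ such that the following holds. Let $0<\xi\le\eta_oq$ and $J=[\mu,\mu+\xi]\subset[-1,1]$. Assume that $v\ge\mu$ in $B_1\times(-\tau,0)$ and that
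\begin{gather}
c_o\int_{-\tau}^{-\tau/2}\int_{B_{1/2}}\bigl(U-\varphi(\mu+\xi)\bigr)_+\dd x\dd t\ge\xi,\label{source}\\
\Tail\bigl((\varphi(\mu)-U)_+;B_1\times(-\tau,0)\bigr)\le c_o\xi.\label{tailsmall}
\end{gather}
Then $v\ge\mu+\xi/4$ a.e.\ in $B_{1/2}\times(-\tau/2,0)$.
\end{lemma}
\begin{proof}
\emph{Step 1: the moving levels.} Define
\begin{align*}
g(t)&=2^{-N-2s}C_o\int_{B_{1/2}}\bigl(U-\varphi(\mu+\xi)\bigr)_+\dd y,\\
h(t)&=4^{N+2s}C_1\int_{\R^N\setminus B_1}\frac{(\varphi(\mu)-U)_+}{|y|^{N+2s}}\dd y,
\end{align*}
and
\[
k_n(t)=\mu+\min\Bigl\{\xi,\int_{-\tau}^tg\Bigr\}-\int_{-\tau}^th-\frac\xi2(1-2^{-n}).
\]
Then $k_n\le\mu+\xi$, $k_n(-\tau)\le\mu$ and $k_n'\le g-h$. If $c_o$ is small, \eqref{source} and \eqref{tailsmall} imply $k_n(t)\ge\mu+\xi/4$ for $t\ge-\tau/2$.

Let $D_n$ be the ball of radius $\frac12+2^{-n-2}$ about the origin. Set
\[
A_n(t)=\{v(t)<k_n(t)\}\cap D_n,\qquad Y_n=\int_{-\tau}^0|A_n(t)|\dd t .
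\]
It suffices to show that $Y_n\to0$. We write $V=\max_{r\in J}|r|$ and $\kappa=V^{m-1}=\max_J\varphi'$.

\smallskip
\emph{Step 2: the energy bound.} Choose $\zeta=1$ on $D_{n+1}$, supported at distance $2^{-n-4}$ from $\partial D_n$, with $|\nabla\zeta|\le C2^n$. In $B_1$ put
\[
w=(k_n-v)_+\le\xi,\qquad P=(\varphi(k_n)-U)_+,\qquad P^*=(U-\varphi(k_n))_+ .
\]
For $x,y\in D_n$,
\[
(U_x-U_y)(w_x\zeta_x^2-w_y\zeta_y^2)=-(P_x-P_y)(w_x\zeta_x^2-w_y\zeta_y^2)-P^*_yw_x\zeta_x^2-P^*_xw_y\zeta_y^2 .
\]
The last two terms contribute at most $-g(t)\int w\zeta^2$ to $\cE_t(U,w\zeta^2)$.

The quantity $\Pi=(P_x-P_y)(w_x-w_y)$ is nonnegative, and $|P_x-P_y|^2\le\kappa\Pi$. By \eqref{split} and Young's inequality,
\[
(P_x-P_y)(w_x\zeta_x^2-w_y\zeta_y^2)\ge\frac\Pi4(\zeta_x^2+\zeta_y^2)-\frac\kappa2(w_x+w_y)^2(\zeta_x-\zeta_y)^2 .
\]
The integral of the last term against $K$ is at most $C4^n\kappa\xi^2|A_n(t)|$.

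If $w_x\zeta_x>0$ and $y\notin D_n$, then $U_x-U_y\le\kappa\xi+(\varphi(\mu)-U_y)_+$. The last summand vanishes for $y\in B_1$, while $|x-y|\ge|y|/4$ for $y\notin B_1$. So these pairs contribute at most
\[
C4^n\kappa\xi^2|A_n(t)|+h(t)\int w\zeta^2\dd x .
\]

Apply Proposition~\ref{en} from the time $-\tau$, at which $w=0$. Since $k_n'\le g-h$, the terms containing $g$ and $h$ cancel. We obtain
\begin{equation}\label{dgen}
\sup_t\int_{D_{n+1}}w^2\dd x+\int_{-\tau}^0\iint_{D_{n+1}\times D_{n+1}}\frac{\Pi}{|x-y|^{N+2s}}\dd x\dd y\dd t\le C4^n\kappa\xi^2Y_n .
\end{equation}

\smallskip
\emph{Step 3: embedding.} Let $\Psi=\int_{\min\{v,k_n\}}^{k_n}\sqrt{\varphi'(r)}\dd r$. By the Cauchy--Schwarz inequality, $(\Psi_x-\Psi_y)^2\le\Pi$ and $\Psi^2\le\kappa w^2$.

Put $d_n=k_n-k_{n+1}=2^{-n-2}\xi$. Suppose $e_n>0$ is such that $\varphi'\ge e_n\kappa$ on at least half of every subinterval of $J$ of length $d_n$. If $A_{n+1}(t)$ has positive measure, then $[k_{n+1}(t),k_n(t)]\subset J$. Hence $w\ge d_n$ and $\Psi^2\ge e_n\kappa d_n^2/4$ on $A_{n+1}(t)$. From \eqref{dgen} and \eqref{sob},
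\[
\sup_t|A_{n+1}(t)|\le C16^n\kappa Y_n,\qquad
\int_{-\tau}^0|A_{n+1}(t)|^{1-\vartheta}\dd t\le C16^ne_n^{-1}Y_n .
\]
Therefore $Z_n=\kappa Y_n$ satisfies
\begin{equation}\label{rec}
Z_{n+1}\le C256^ne_n^{-1}Z_n^{1+\vartheta},\qquad Z_0\le C\tau V^{m-1}.
\end{equation}

\smallskip
\emph{Step 4: iteration.} Set $\delta=2^{-5/\vartheta-1/\vartheta^2}$ and $\eta_o=\delta/2$.

Suppose first that $V\ge\delta$. Then $|r|\ge V-\xi\ge(1-q/2)V$ on $J$. Bernoulli's inequality gives $(1-q/2)^{m-1}\ge\frac12$, so we may take $e_n=\frac12$. Since $V\le1$, \eqref{fast} applies to \eqref{rec} once $\tau$ is small in terms of the data.

Suppose next that $V<\delta$. On at least half of any subinterval of $J$ of length $d_n$ we have
\[
|r|\ge\max\{d_n/4,\,V-\xi\}\ge2^{-n-5}V,
\]
as one sees by separating $V\ge2\xi$ from $V<2\xi$. So we may take $e_n=2^{-(n+5)(m-1)}$. In \eqref{fast} we then have $A=C2^{5(m-1)}$ and $b=256\cdot2^{m-1}$. The smallness condition becomes $Z_0\le C^{-1}\delta^{m-1}$. By \eqref{rec} it again holds once $\tau$ is small in terms of the data.
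\end{proof}

\begin{proposition}\label{step}
There are $\eta\in(0,\frac1{16})$ and $\epsilon>0$ with the following property. Let $-1\le a<1$ and $\Omega=1-a$. Assume that $a\le u\le1$ in $B_1\times(-\tau,0)$ and
\[
\Tail\bigl((u-1)_++(a-u)_+;B_1\times(-\tau,0)\bigr)\le\epsilon\Omega .
\]
Then one of the two bounds
\[
v\ge\bs a^q+\eta q\Omega,\qquad v\le1-\eta q\Omega
\]
holds a.e.\ in $B_{1/2}\times(-\tau/2,0)$.
\end{proposition}
\begin{proof}
Take $\xi=4\eta q\Omega$ with $8\eta\le\eta_o$, and let $\epsilon=4c_o\eta$. Suppose that $u\ge a+\Omega/2$ on at least half of $B_{1/2}\times(-\tau,-\tau/2)$, and let $\mu=\bs a^q$. By \eqref{alg}, $\mu+\xi\le1$. Since $\varphi'\le1$ on $[-1,1]$, we have $\varphi(\mu+\xi)\le q(a+\Omega/4)$. The integral in \eqref{source} is thus at least $q\Omega\tau|B_{1/2}|/16$, and \eqref{source} holds if $\eta$ is small. Condition \eqref{tailsmall} follows from the choice of $\epsilon$. Lemma~\ref{dg} gives the first bound.

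Otherwise $-u\ge-1+\Omega/2$ on at least half of that cylinder. The same argument for $-u$, with $\mu=-1$, gives the second bound.
\end{proof}

\section{A duality estimate for odd functions}\label{dual}
We use the notation of Section~\ref{odd}.

\begin{proposition}\label{duality}
Let $w,z\in L^2(\R^N\times(t_1,t_2))$ and $F\in L^1(t_1,t_2;L^1\cap L^2(\R^N))$ be odd in $x$. Assume that $w$ vanishes for $t$ near $t_1$, that $wz\ge0$, that $z=0$ a.e.\ on $\{w=0\}$, and that
\[
\partial_tw+Lz=F\quad\text{in the sense of distributions.}
\]
Then for $f\in\mathcal P\cap C_c^\infty(\R^N)$ and $\psi$ as in \eqref{green},
\[
\int_{t_1}^{t_2}\int_H|z|f\dd x\dd t\le\int_{t_1}^{t_2}\int_H|F|\psi\dd x\dd t .
\]
\end{proposition}
\begin{proof}
Norms and double integrals refer to $\R^N\times(t_1,t_2)$.

\smallskip
\emph{Step 1: the dual problem.} For $n\ge1$ let $a=\min\{z/w,n\}$, with $a=0$ where $w=0$. This function is even and nonnegative. Put $z_n=aw$. Then $z-z_n$ vanishes outside $\{a=n\}$ and tends to zero in $L^2$.

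Let $g=|\cR_\varepsilon f|\sign z$. It is odd, and $\|g\|_2\le C_f$ independently of $n$ and $\varepsilon$. Solve
\begin{equation}\label{dualeq}
-\partial_t\phi+aL_\varepsilon\phi=ag,\qquad\phi(t_2)=0 .
\end{equation}
This is a linear integral equation with bounded coefficients. It has a unique solution, which is odd and Lipschitz in time with values in $L^2\cap L^\infty$.

\smallskip
\emph{Step 2: bounds on $\phi$.} Each of the functions $\Phi=\psi\pm\phi$ satisfies
\[
-\partial_t\Phi+\frac a\varepsilon\Phi=\frac a\varepsilon\cR_\varepsilon\Phi+a(\cR_\varepsilon f\pm g),\qquad\Phi(t_2)=\psi .
\]
Both $\psi$ and $\cR_\varepsilon f\pm g$ belong to $\mathcal P$, and $\cR_\varepsilon$ preserves $\mathcal P$. So the Picard iterates, obtained by integrating the left side backward in time, stay in $\mathcal P$. Hence $\Phi\in\mathcal P$, that is, $|\phi|\le|\psi|$.

Next multiply \eqref{dualeq} by $L_\varepsilon\phi$ and integrate. The time term equals $\frac12\int\phi L_\varepsilon\phi\dd x\ge0$, evaluated at $t_1$. Thus
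\[
\iint a|L_\varepsilon\phi|^2\le\iint ag^2\le nC_f^2 .
\]
It follows that $\|L_\varepsilon\phi\|_{L^2(\{a=n\})}\le C_f$ and $\|\partial_t\phi\|_2\le2nC_f$.

\smallskip
\emph{Step 3: passage to the limit.} Applying $\cR_\varepsilon$ to the equation gives $\partial_t\cR_\varepsilon w+L_\varepsilon z=\cR_\varepsilon F$. Test this with $\phi$, and test \eqref{dualeq} with $w$. Subtracting,
\[
\iint z_ng=\iint\phi\,\cR_\varepsilon F+\iint(\cR_\varepsilon w-w)\partial_t\phi-\iint(z-z_n)L_\varepsilon\phi .
\]
By Step 2,
\[
\iint|z_n||\cR_\varepsilon f|\le\iint|\psi||\cR_\varepsilon F|+2nC_f\|\cR_\varepsilon w-w\|_2+C_f\|z-z_n\|_2 .
\]
Let $\varepsilon\downarrow0$ and then $n\to\infty$. The limiting integrands are even, so we may restrict both integrals to $H$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{proofA}
Replacing $u$ by $M^{-1}u(x_o+Rx,t_o+\theta R^{2s}t)$, we may assume that $|u|\le1$ in $Q_1(1)$ and $\Tail(u;Q_1(1))\le1$. Constants now depend on $N,s,q,\gamma$. By \eqref{cacc}, the function
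\[
S(t)=1+[u(t)]_{W^{s,2}(B_{7/8})}+\int_{\R^N\setminus B_1}\frac{|u(y,t)|}{|y|^{N+2s}}\dd y
\]
satisfies $\int_{-1}^0S\dd t\le C$.

Set $\sigma=q$ if $q<1$ and $\sigma=1-s$ if $q\ge1$. Then $\sigma\in(0,1)$ and
\begin{equation}\label{sig}
|v(x,t)-v(y,t)|\le C|u(x,t)-u(y,t)|^\sigma\quad\text{in }Q_1(1).
\end{equation}
In each case of \eqref{gamma},
\begin{equation}\label{fix}
2s+\sigma\gamma\ne1\qquad\text{and}\qquad\min\{1,2s+\sigma\gamma\}\ge\gamma .
\end{equation}

Let $r_j=\frac34-2^{-j-2}$, fix $\delta\in(0,1)$, and define
\[
X_j=1+\sup_{x,y\in B_{r_j}}\frac1{(|x-y|+\delta)^\gamma}\int_{-r_j}^0|u(x,t)-u(y,t)|\dd t\le3\delta^{-\gamma}.
\]
We claim that, with $C$ and $b$ independent of $j$ and $\delta$,
\begin{equation}\label{claim}
X_j\le Cb^jX_{j+1}^\sigma .
\end{equation}

\subsection{Reflection and localization}\label{localization}
Put $\rho=(r_{j+1}-r_j)/4=2^{-j-5}$. We write $C_\rho$ for any quantity of the form $C\rho^{-C}$. Take two points of $B_{r_j}$ at distance $2d>0$. If $d\ge\rho/8$, their quotient in the definition of $X_j$ is at most $C_\rho$. So let $d<\rho/8$.

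Choose Euclidean coordinates in which the two points are $\pm de_1$. The ball $B_{3\rho}$ of the new coordinates lies in the old $B_{r_{j+1}}$. Define
\[
z(x,t)=u(x,t)-u(x^*,t),\qquad w(x,t)=v(x,t)-v(x^*,t).
\]
These functions are odd and have the same sign. Since $L$ commutes with the reflection, $\partial_tw+Lz=0$ in $B_{3\rho}\times(-1,0)$.

Let $\zeta\in C_c^\infty(B_{2\rho})$ be a standard radial cutoff with $\zeta=1$ on $B_\rho$. Let $0\le\chi(t)\le1$ vanish near $-r_{j+1}$ and equal $1$ on $(-r_j,0)$, with $|\chi'|\le C/\rho$. Then in $\R^N\times(-r_{j+1},0)$,
\begin{equation}\label{loceq}
\partial_t(\chi\zeta w)+L(\chi\zeta z)=\chi'\zeta w+\chi\Gamma,
\end{equation}
where
\[
\Gamma(x,t)=c_{N,s}\,\mathrm{P.V.}\int\frac{(\zeta_x-\zeta_y)z_y}{|x-y|^{N+2s}}\dd y .
\]
The function $\Gamma$ is odd, and
\begin{equation}\label{comm}
|\Gamma(x,t)|\le C_\rho S(t)|x_1|\ \text{ in }B_{\rho/2},\qquad
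\|\Gamma(t)\|_{L^1\cap L^2(\R^N)}\le C_\rho S(t).
\end{equation}
Indeed, for $x\in B_{\rho/2}$ only points $|y|\ge\rho$ contribute. Differentiating under the integral gives $|\nabla\Gamma|\le C_\rho S(t)$ there, and oddness yields the first bound. For $|x|\ge5\rho/2$ we have $|\Gamma|\le C_\rho(1+|x|)^{-N-2s}$. For $|x|<5\rho/2$ write
\[
\Gamma=z\,L\zeta+c_{N,s}\int\frac{(\zeta_x-\zeta_y)(z_y-z_x)}{|x-y|^{N+2s}}\dd y .
\]
The first term and the part of the integral over $|y|>3\rho$ are bounded by $C_\rho S(t)$. By the Cauchy--Schwarz inequality in $y$, the part over $B_{3\rho}$ has $L^2$ norm at most $C_\rho[z(t)]_{W^{s,2}(B_{3\rho})}\le C_\rho S(t)$. This proves \eqref{comm}.

When $s=1$, the commutator is $\Gamma=-2\nabla\zeta\cdot\nabla z-z\Delta\zeta$. Then \eqref{comm} follows from the usual Caccioppoli inequality, and no tail appears. Sections~\ref{odd} and~\ref{dual} and the argument below apply without change, with $\sigma=\min\{q,\frac12\}$ and $\gamma=1$. This justifies Remark~\ref{local}.

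\subsection{The iteration}
Let $y\in H$ with $|y|\le2d\le\rho/4$. For $x\in H\cap B_{2\rho}$, \eqref{sig} and Jensen's inequality give
\[
\int_{-r_{j+1}}^0|w(x,t)|\dd t\le CX_{j+1}^\sigma(x_1+\delta)^{\sigma\gamma}.
\]
Lemma~\ref{Glem} with $\nu=\sigma\gamma$, together with \eqref{fix}, therefore yields
\[
\int_{-r_{j+1}}^0\int_H|\chi'\zeta w|\,G(x,y)\dd x\dd t\le C_\rho X_{j+1}^\sigma(d+\delta)^\gamma .
\]
For the term $\Gamma$ we use \eqref{comm}. In $B_{\rho/2}$ we apply Lemma~\ref{Glem} with $\nu=1$ and $\delta=0$. Outside that ball, $G(x,y)\le C_\rho d$. Hence
\[
\int_{-r_{j+1}}^0\int_H|\Gamma|\,G(x,y)\dd x\dd t\le C_\rho d .
\]

Now apply Proposition~\ref{duality} to \eqref{loceq}. Choose $f$ with $\int_Hf=1$ whose restriction to $H$ concentrates at $de_1$. By \eqref{green}, the last two estimates and the continuity of $u$,
\[
\int_{-r_j}^0|u(de_1,t)-u(-de_1,t)|\dd t\le C_\rho X_{j+1}^\sigma(d+\delta)^\gamma .
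\]
This proves \eqref{claim}. Iterating it,
\[
X_0\le X_n^{\sigma^n}\prod_{j=0}^{n-1}(Cb^j)^{\sigma^j}.
\]
The product converges because $\sigma<1$, and $X_n^{\sigma^n}\to1$ because $1\le X_n\le3\delta^{-\gamma}$. So $X_0\le C$ independently of $\delta$. Letting $\delta\downarrow0$ gives \eqref{A1}. For $m>1$, \eqref{alg} turns \eqref{A1} into \eqref{A2} with the exponent $q\gamma$. This equals $\alpha$ if $q+2s\neq1$, and it can be any smaller number if $q+2s=1$.

\subsection{Optimality}\label{sharp}
Let $u$ be $s$-harmonic in $B_1$ with exterior values $\sign x_1$. It is a bounded stationary solution. Poisson's formula gives $u(0)=0$ and $\partial_1u(0)>0$. So $v(re_1)$ is comparable to $r^{1/m}$ as $r\downarrow0$. No exponent above $1/m$ is possible, either in \eqref{A2} or pointwise.

Next let $m>1$. Take the bounded solution $v$ of the Cauchy problem in $\R^N\times(0,\infty)$ with a nonzero, nonnegative datum in $L^1\cap L^\infty$; see \cite{DPQRV}. It conserves mass, so it is not constant in $x$ at any time. For $k\ge1$ the functions
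\[
v_k(x,t)=k^{-2s/(m-1)}v(kx,t)
\]
solve the same equation and are uniformly bounded. The hypotheses of Theorem~\ref{A} therefore hold for all of them with one $M$ and one cylinder centred at $x_o=0$. Choose $x,y$ with $\|v(x,\cdot)-v(y,\cdot)\|_{L^m(I)}>0$. If \eqref{A2} held with exponent $\alpha'$, applying it to $v_k$ at $x/k$ and $y/k$ would give $k^{-2s/(m-1)}\le Ck^{-\alpha'}$ for all large $k$. Hence $\alpha'\le2s/(m-1)$. \hfill$\square$

\section{Proof of Theorem~\ref{B}}\label{proofB}
Replace $u$ by $M^{-1}u(x_o+Rx,t_o+\theta R^{2s}t)$. Then $|u|\le1$ in $Q_1(1)$, and the equation takes the form used in Section~\ref{DG}, with a kernel that again satisfies \eqref{kernel}. Tails are divided by $qM^q$ in this change of variables. Constants depend only on the data.

\subsection{Reduction of oscillation}
Let $\lambda\in(0,\frac12)$ with $\lambda^{2s}\le\frac14$ be fixed below. Take $0<\rho\le\lambda$, and put $\rho_j=\lambda^j\rho$ and
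\[
\mathsf T=\int_{-\rho^{2s}}^0\int_{\R^N\setminus B_1}\frac{|u(y,t)|}{|y|^{N+2s}}\dd y\dd t .
\]
We construct nested intervals $[a_j,b_j]$, starting from $[a_0,b_0]=[-1,1]$. Write
\begin{gather*}
\Omega_j=b_j-a_j,\qquad\omega_j=\bs b_j^q-\bs a_j^q,\qquad M_j=\max\{|a_j|,|b_j|\},\\
\theta_j=M_j^{q-1}\ge1,\qquad I_j=(-\tau\theta_j\rho_j^{2s},0).
\end{gather*}
Let $D_0=B_1$ and $D_j=B_{\rho_{j-1}/2}$ for $j\ge1$. The induction hypothesis is that
\begin{equation}\label{ind}
a_i\le u\le b_i\quad\text{in }D_i\times I_i\qquad\text{for }i\le j,
\end{equation}
and that $\Omega_{i+1}\ge\Omega_i/2$ and $I_{i+1}\subset I_i$ for $i<j$.

\subsubsection{The tail estimate}
Put $f_j=(u-b_j)_++(a_j-u)_+$. For times in $I_j$, this function vanishes on $D_j$. It is at most $\Omega_i\le2^{j-i}\Omega_j$ on $D_i\setminus D_{i+1}$ for $i<j$, and at most $1+|u|$ outside $B_1$. Since $\Omega_j\ge2^{-j}$ and $\rho\le\lambda$,
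\begin{align*}
\Tail(f_j;B_{\rho_j}\times I_j)
&\le C\theta_j\Omega_j\Bigl[\sum_{i<j}(2\lambda^{2s})^{j-i}+2^j\rho_j^{2s}\Bigr]+\mathsf T\\
&\le C\lambda^{2s}\theta_j\Omega_j+\mathsf T .
\end{align*}
Fix $\lambda$ so that $C\lambda^{2s}\le\epsilon/2$. We stop the construction at the first index for which
\begin{equation}\label{stop}
\mathsf T>\frac\epsilon2\,\theta_j\Omega_j .
\end{equation}

\subsubsection{The induction step}
Suppose \eqref{stop} fails. Consider $\pm M_j^{-1}u(\rho_jx,\theta_j\rho_j^{2s}t)$, with the sign chosen so that its upper bound is $1$. This rescaling preserves the form of the equation and divides tails by $M_j^q$. Proposition~\ref{step} therefore applies with $\Omega=\Omega_j/M_j$.

It moves one endpoint of $[a_j,b_j]$ inward. We get an interval $[a_{j+1},b_{j+1}]$ that contains the values of $u$ in $D_{j+1}\times\frac12I_j$, and
\begin{equation}\label{drop}
\omega_{j+1}=\omega_j-\eta q\theta_j\Omega_j .
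\end{equation}
By \eqref{alg}, the endpoint moves by at most $\eta\Omega_j$. Thus $\Omega_{j+1}\ge\Omega_j/2$ and $M_{j+1}\ge M_j/2$. In particular $\theta_{j+1}\le2\theta_j$, so $I_{j+1}\subset\frac12I_j$. This closes the induction.

\subsubsection{The discrete estimates}
We distinguish two situations.

If $\Omega_j\ge M_j/2$, then $\omega_j\le2M_j^q\le4\theta_j\Omega_j$. Also $\omega_j\ge qM_j^q/2$ by \eqref{alg}.

If $\Omega_j<M_j/2$, then the derivative of $r\mapsto\bs r^q$ is at most $2q\theta_j$ on $[a_j,b_j]$. Hence $\omega_j\le2q\theta_j\Omega_j$, and \eqref{drop} gives $\Omega_{j+1}\le(1-\eta/2)\Omega_j$.

In both situations
\begin{equation}\label{omk}
\omega_j\le4\theta_j\Omega_j .
\end{equation}
So \eqref{drop} implies $\omega_{j+1}\le(1-\eta q/4)\omega_j$. We claim that, at every index reached,
\begin{equation}\label{discrete}
\omega_j\le2e^{-\eta qj/4},\qquad\Omega_j\le4\Bigl(\frac4q\Bigr)^{\frac1q}e^{-\eta j/4}.
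\end{equation}
The first bound has just been shown. We prove the second by induction. If $\Omega_j<M_j/2$, it passes from $j$ to $j+1$ because $\Omega_{j+1}\le(1-\eta/2)\Omega_j$. Otherwise
\[
\Omega_{j+1}\le2M_j\le2\Bigl(\frac{2\omega_j}q\Bigr)^{\frac1q}\le2\Bigl(\frac4q\Bigr)^{\frac1q}e^{-\eta j/4},
\]
which also suffices.

\subsection{The modulus of continuity}
Let
\[
\beta=\min\Bigl\{\frac s2,\ \frac{\eta}{8\log(1/\lambda)}\Bigr\}.
\]
We may assume $\sqrt r\le\min\{\lambda,\tau^{1/(2s)}\}$, since for larger $r$ both estimates follow from $|u|\le1$. Take $\rho=\sqrt r$, and let $j$ be the largest integer with $r^{2s}\le\tau\rho_j^{2s}$. Then $\lambda^j\le C\sqrt r$, so $e^{-\eta j/4}\le Cr^\beta$. Because $\theta_i\ge1$, we have $Q_r(1)\subset D_i\times I_i$ for every index $i\le j$ that is reached.

If the construction reaches $j$, then \eqref{ind} and \eqref{discrete} give
\[
\essosc_{Q_r(1)}v\le Cr^{\beta q},\qquad\essosc_{Q_r(1)}u\le C\Bigl(\frac4q\Bigr)^{\frac1q}r^\beta .
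\]
If it stops at some $i<j$, then \eqref{stop} and \eqref{omk} give $\Omega_i\le C\mathsf T$ and $\omega_i\le C\mathsf T$. In the original variables $\mathsf T=\mathsf T(r)/(qM^q)$. Adding the two alternatives and undoing the scaling yields \eqref{B1} and \eqref{B2}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AGV} D.~G. Aronson, O.~Gil and J.~L. V\'azquez, \emph{Limit behaviour of focusing solutions to nonlinear diffusions}, Comm. Partial Differential Equations 23 (1998), 307--332.
\bibitem{AG} D.~G. Aronson and J.~Graveleau, \emph{A self-similar solution to the focusing problem for the porous medium equation}, European J. Appl. Math. 4 (1993), 65--81.
\bibitem{AC} I.~Athanasopoulos and L.~Caffarelli, \emph{Continuity of the temperature in boundary heat control problems}, Adv. Math. 224 (2010), 293--315.
\bibitem{BC} H.~Brezis and M.~G. Crandall, \emph{Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$}, J. Math. Pures Appl. 58 (1979), 153--163.
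\bibitem{CCV} L.~Caffarelli, C.~H. Chan and A.~Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.
\bibitem{DPQR} A.~de Pablo, F.~Quir\'os and A.~Rodr\'iguez, \emph{Nonlocal filtration equations with rough kernels}, Nonlinear Anal. 137 (2016), 402--425.
\bibitem{DPQRV} A.~de Pablo, F.~Quir\'os, A.~Rodr\'iguez and J.~L. V\'azquez, \emph{A general fractional porous medium equation}, Comm. Pure Appl. Math. 65 (2012), 1242--1284.
\bibitem{GS} B.~Gess and J.~Sauer, \emph{Optimal regularity in time and space for nonlocal porous medium type equations}, preprint, 2023.
\bibitem{JW} S.~Jarohs and T.~Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. 195 (2016), 273--291.
\bibitem{KLP} K.~Kim, H.-S. Lee and H.~Prasad, work on local H\"older continuity for nonlocal porous medium and fast diffusion equations with measurable kernels, as cited in \cite{Li,Prasad}.
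\bibitem{Li} Z.~Li, \emph{Continuity of solutions to nonlocal nonlinear diffusion equations}, arXiv:2611.11235.
\bibitem{Liao} N.~Liao, \emph{On the modulus of continuity of solutions to nonlocal parabolic equations}, J. Lond. Math. Soc. 110 (2024).
\bibitem{LR} T.~Lindvall and L.~C.~G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.
\bibitem{Prasad} H.~Prasad, \emph{Harnack inequality for parabolic fractional $p$-Laplace equations}, arXiv:2609.15694.
\bibitem{Sil} L.~Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.
\bibitem{VDPQR} J.~L. V\'azquez, A.~de Pablo, F.~Quir\'os and A.~Rodr\'iguez, \emph{Classical solutions and higher regularity for nonlinear fractional diffusion equations}, J. Eur. Math. Soc. 19 (2017), 1949--1975.
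\end{thebibliography}

\end{document}
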